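\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper, margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hM}{\hat M}

\title{A straight barrier proof of the Ergodic Theorems\\
for the Frontier of Branching Brownian Motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the ergodic theorem of Arguin, Bovier and Kistler for the maximum of branching Brownian motion, and of Flath's extension to unbounded functionals. In place of path localisation we use one straight barrier, for which the reflection principle gives explicit formulas. This costs powers of $\log t$, and conditioning on the process up to a time polynomial in $t$ absorbs the cost. The only limit theorem about branching Brownian motion that we use is the one of Lalley and Sellke, which is needed to state the results.
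\end{abstract}

\section{Introduction and results}

In binary branching Brownian motion (BBM), particles move as independent standard Brownian motions and split in two at rate one. We start from one particle at the origin. Write $\N_t$ for the population at time $t$, $X_u(t)$ for the position of $u\in\N_t$, $M_t$ for the largest position, and $(\F_t)$ for the natural filtration. Set\footnote{The truncation of the logarithm matters only for $t<1$. Without it, the integral in Theorem~\ref{thm:functional} can diverge at $t=0$, as it does for $f(x)=\exp(e^{-x})$. Whenever that integral converges, the two conventions give the same limit.}
\[
h_t:=\tfrac{3}{2\sqrt2}\log(t\vee1),\qquad m_t:=\sqrt2\,t-h_t,\qquad \hM_t:=M_t-m_t .
\]
We call $Y_u(t):=\sqrt2\,t-X_u(t)$ the \emph{depth} of $u$. The additive and derivative martingales are
\[
W_t:=\sum_{u\in\N_t}e^{-\sqrt2Y_u(t)},\qquad
Z_t:=\sum_{u\in\N_t}Y_u(t)\,e^{-\sqrt2Y_u(t)} .
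\]
Bramson \cite{Bramson} proved that $\hM_t$ converges in law, and Lalley and Sellke \cite{LS} identified the limit. Their theorem says that $Z_t$ converges almost surely to some $Z_\infty\in(0,\infty)$ and that, for a constant $C_\star>0$ and every $x\in\R$,
\begin{equation}\label{eq:LS}
\lim_{t\to\infty}\P(\hM_t\le x)=\E[G(x)],
\qquad\text{where}\quad
G(x):=\exp\bigl(-C_\star Z_\infty e^{-\sqrt2x}\bigr).
\end{equation}
They conjectured that the random distribution function $G$ can be recovered from a single realisation by averaging in time.

\begin{theorem}[Ergodic theorem; Arguin, Bovier and Kistler \cite{ABK}]\label{thm:ergodic}
For each $x\in\R$, almost surely,
\[
\lim_{T\to\infty}\frac1T\int_0^T\one\{\hM_t\le x\}\,dt=G(x).
\]
\end{theorem}

Flath \cite{Flath} pointed out a gap in the original argument, gave a shorter proof, and extended the result to unbounded test functions. Let $\mu$ be the random probability measure with distribution function $G$. It is the conditional law, given $Z_\infty$, of $(\mathcal G+\log C_\star+\log Z_\infty)/\sqrt2$, where $\mathcal G$ is an independent standard Gumbel variable.

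\begin{theorem}[Functional ergodic theorem; Flath \cite{Flath}]\label{thm:functional}
Let $f:\R\to\R$ be measurable and continuous at Lebesgue-almost every point. Suppose that, for some $A>0$ and $\alpha,\beta<\sqrt2$,
\[
|f(x)|\le Ae^{\alpha x}\ \text{ for }x\ge0,\qquad
|f(x)|\le A\exp(e^{-\beta x})\ \text{ for }x\le0 .
\]
Then, almost surely,
\[
\lim_{T\to\infty}\frac1T\int_0^Tf(\hM_t)\,dt=\int f\,d\mu .
\]
\end{theorem}

We give a simpler proof of both theorems. As in \cite{ABK,Flath}, we condition on the process up to a time $R\ll T$, compute the conditional mean of a time average, and bound its conditional variance. The variance is where the difficulty lies. In both papers $R$ is smaller than every power of $T$, and the paths of extremal particles are confined by curved barriers. In \cite{Flath} this requires Bramson's entropic repulsion estimates, a localisation on two time scales, and a two-particle computation with Brownian bridges below those barriers.

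We take $R=T^{1/5}$. Powers of $\log T$ are then harmless, and the following rough estimate is enough. Its proof is one integral against the heat kernel of the half-line. For $R\le s<t$, let $\mathcal S_R(s,t,x)$ be the event that some particle of $\N_R$ has both a descendant strictly above $m_s+x$ at time $s$ and a descendant strictly above $m_t+x$ at time $t$. Throughout, a particle counts as its own descendant, and $C$ denotes an absolute constant that may change from line to line.

\begin{theorem}[Early branching, up to logarithms]\label{thm:early}
For $t\ge3$, $1\le R\le s<t$ and $|x|\le\log t$,
\[
\P\bigl(\mathcal S_R(s,t,x)\bigr)\le C(\log t)^5e^{\sqrt2|x|}\bigl(R^{-1/2}+(t-s)^{-1/2}\bigr).
\]
\end{theorem}

The same kernel gives the conditional mean, so we also dispense with the sharp tail asymptotics of $M_t$ on which both earlier proofs rely.

\section{Proof of Theorems~\ref{thm:ergodic} and~\ref{thm:early}}\label{sec:main}

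Under $\P_y$, the initial particle has depth $y>0$. Call a particle a \emph{survivor} if its ancestral line has so far stayed at positive depth. For $r,y,z>0$ and $\ell\ge0$, put
\begin{gather*}
q_r(y,z):=\frac{e^{-(z-y)^2/2r}-e^{-(z+y)^2/2r}}{\sqrt{2\pi r}},
\qquad g^\ell(y):=1\wedge e^{\sqrt2(\ell-y)},\\
p^\ell_r(y):=\P_y(\text{some survivor at time $r$ has depth less than $\ell$}).
\end{gather*}
We will use the elementary bounds
\begin{equation}\label{eq:elem}
q_r(y,z)\le yz\,r^{-3/2},\qquad
\int_0^\infty z^2g^\ell(z)\,dz\le C\ell^3\quad(\ell\ge1),
\end{equation}
the first of which follows from $1-e^{-2yz/r}\le2yz/r$. The next lemma is classical, and its short proof is recalled in Section~\ref{sec:toolbox}.

\begin{lemma}\label{lem:barrier}
Let $r,y>0$ and $\ell\ge0$. Under $\P_y$:
\begin{enumerate}
\item[(i)] the probability that some particle ever has depth at most $\ell$ is at most $g^\ell(y)$;
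\item[(ii)] the depths of the survivors at time $r$ have mean density $\rho_r(y,z):=e^{\sqrt2(z-y)}q_r(y,z)$;
\item[(iii)] $p_r^\ell(y)\le y\ell\,r^{-3/2}e^{\sqrt2(\ell-y)}$.
\end{enumerate}
\end{lemma}

Since particles split at rate one, $\rho_r(y,z)\,dr\,dz$ is also the mean measure of the times and depths at which survivors split.

\begin{proof}[Proof of Theorem~\ref{thm:early}]
The event decreases with $x$, so we may assume $x\le0$. We may also assume $t-s\ge1$, since otherwise the bound is trivial. Translate the process so that it starts at depth $a:=\log t$, and let $\ell:=a+h_t-x\in[1,4\log t]$. By Lemma~\ref{lem:barrier}(i), outside an event of probability at most $t^{-\sqrt2}$, all particles are survivors at all times.

Let $u\in\N_s$ and $v\in\N_t$ be two descendants as in the definition of $\mathcal S_R(s,t,x)$. Both have depth less than $\ell$, because $h_s\le h_t$. Either $u$ is the ancestor of $v$ at time $s$, or there is a split during $(R,s]$ at which one child leads to $u$ and the other to $v$. In the second case, we ask of the first child only that its progeny reach depth at most $\ell$ at some time. The two children evolve independently, so a union bound gives
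\[
\P\bigl(\mathcal S_R(s,t,x)\bigr)\le t^{-\sqrt2}+K(s)+2\int_R^sK(r)\,dr,
\qquad
K(r):=\int_0^\infty\rho_r(a,z)\,g^\ell(z)\,p^\ell_{t-r}(z)\,dz .
\]
Here $K(s)$ covers the first case, since $g^\ell=1$ on $(0,\ell)$. By Lemma~\ref{lem:barrier}, \eqref{eq:elem} and $e^{\sqrt2(\ell-a)}=t^{3/2}e^{\sqrt2|x|}$,
\[
K(r)\le\frac{a\ell\,e^{\sqrt2(\ell-a)}}{r^{3/2}(t-r)^{3/2}}\int_0^\infty z^2g^\ell(z)\,dz
\le C(\log t)^5e^{\sqrt2|x|}\Bigl(\frac1r+\frac1{t-r}\Bigr)^{3/2}.
\]
Integrating in $r$ proves the theorem.
\end{proof}

The next lemma converts this estimate into a covariance bound. The reduction is due to Flath, who obtains it from the van den Berg--Kesten--Reimer inequality \cite[Section~2]{Flath}. We give a direct argument.

\begin{lemma}\label{lem:cov}
Let $R\le s<t$, $U:=\{\hM_s\le x\}$ and $V:=\{\hM_t\le x\}$. Then
\[
\P(U\cap V\mid\F_R)-\P(U\mid\F_R)\,\P(V\mid\F_R)\le\P\bigl(\mathcal S_R(s,t,x)\mid\F_R\bigr).
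\]
\end{lemma}

\begin{proof}
Write $P$ for $\P(\,\cdot\mid\F_R)$. For $w\in\N_R$, let $U_w$ be the event that $w$ has no descendant strictly above $m_s+x$ at time $s$, and define $V_w$ likewise at time $t$. As for any two events,
\[
P(U_w\cap V_w)\,P(U_w\cup V_w)\le P(U_w)\,P(V_w),
\]
the difference being $P(U_w\setminus V_w)P(V_w\setminus U_w)$. The subtrees are independent under $P$, and $\bigcap_w(U_w\cup V_w)$ is the complement of $\mathcal S:=\mathcal S_R(s,t,x)$. Multiplying over $w$ gives $P(U\cap V)(1-P(\mathcal S))\le P(U)P(V)$, which implies the claim.
\end{proof}

We now cut time into blocks. For $n\ge2$, let
\[
T_n:=e^{\sqrt n},\qquad I_n:=[T_n,T_{n+1}],\qquad R_n:=T_n^{1/5},\qquad L_n:=\sqrt{\log T_n}=n^{1/4}.
\]
Then $T_{n+1}/T_n\to1$, $|I_n|=T_n^{1-o(1)}$, $e^{L_n}=T_n^{o(1)}$, and $\sum_nT_n^{-c}<\infty$ for every $c>0$. Let $\mu_n:=|I_n|^{-1}\int_{I_n}\delta_{\hM_t}\,dt$ be the occupation measure of the $n$th block. If $\varphi\ge0$ is measurable and locally bounded, then
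\begin{equation}\label{eq:cesaro}
\int\varphi\,d\mu_n\to\kappa<\infty
\qquad\Longrightarrow\qquad
\frac1T\int_0^T\varphi(\hM_t)\,dt\to\kappa .
\end{equation}
Indeed, the integrals are finite because $\hM$ is continuous. Ces\`aro's lemma gives the convergence along $(T_n)$, and it extends to all $T$ because the integral is monotone in $T$ and $T_{n+1}/T_n\to1$.

Decompose the distribution function of $\mu_n$ as
\[
\mu_n((-\infty,x])=G_n(x)+D_n(x),\qquad
G_n(x):=\frac1{|I_n|}\int_{I_n}\P(\hM_t\le x\mid\F_{R_n})\,dt .
\]
We always use the versions of the conditional probabilities given by the branching property. The following proposition identifies $G_n$. It is a variant of \cite[Theorem~2]{ABK} and \cite[Proposition~3.1]{Flath}, and we prove it in Section~\ref{sec:proofs}.

\begin{proposition}\label{prop:cond}
Almost surely, as $n\to\infty$, uniformly in $t\in I_n$ and $|x|\le L_n$,
\[
\P(\hM_t\le x\mid\F_{R_n})=G(x)^{1+o(1)} .
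\]
In particular, $G_n(x)=G(x)^{1+o(1)}$ uniformly in $|x|\le L_n$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:ergodic}]
By Lemma~\ref{lem:cov} and Theorem~\ref{thm:early}, uniformly in $|x|\le L_n$,
\[
\E[D_n(x)^2]\le\frac2{|I_n|^2}\iint_{s,t\in I_n,\ s<t}\P\bigl(\mathcal S_{R_n}(s,t,x)\bigr)\,ds\,dt
\le T_n^{o(1)}\bigl(R_n^{-1/2}+|I_n|^{-1/2}\bigr).
\]
Therefore
\begin{equation}\label{eq:fluct}
\sup_{|x|\le L_n}\E|D_n(x)|\le T_n^{-1/20+o(1)} .
\end{equation}
This is summable in $n$, so $D_n(x)\to0$ almost surely for each fixed $x$. By Proposition~\ref{prop:cond},
\begin{equation}\label{eq:block}
\mu_n((-\infty,x])\to G(x)\qquad\text{a.s.},
\end{equation}
and \eqref{eq:cesaro} completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:functional}}\label{sec:functional}

By \eqref{eq:block} at rational $x$, almost surely $\mu_n\to\mu$ weakly. What remains is uniform integrability. The bound \eqref{eq:fluct} stays summable after multiplication by any weight of size $T_n^{o(1)}$, so no further variance estimate is needed. The following lemma keeps $\hM_t$ away from the region on the left where $f$ could be larger than that.

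\begin{lemma}\label{lem:low}
Let $0<b<\sqrt2$ and $\lambda_n:=b^{-1}\log\log T_n$. Almost surely, for all large $n$, we have $\hM_t\ge-\lambda_n-2$ for every $t\in I_n$.
\end{lemma}

\begin{proof}
Consider the grid of points $T_n+j/T_n$, $j=0,1,\dots$, that lie in $I_n$. For large $n$ it has at most $T_n^2$ points. Let $A_n$ be the event that $\hM_t\le-\lambda_n$ at one of them. By Proposition~\ref{prop:cond} and $\sqrt2/b>1$, almost surely for large $n$,
\[
\pi_n:=\P(A_n\mid\F_{R_n})\le T_n^2\exp\bigl(-\tfrac12C_\star Z_\infty(\log T_n)^{\sqrt2/b}\bigr)\le1/T_n .
\]
Since $\P(A_n\cap\{\pi_n\le1/T_n\})\le1/T_n$, the Borel--Cantelli lemma shows that only finitely many $A_n$ occur.

From each grid point, follow the rightmost particle, choosing the first child at every split. This path is a Brownian motion, so it drops by $1$ within time $1/T_n$ with probability at most $e^{-T_n/2}$. As $\sum_nT_n^2e^{-T_n/2}<\infty$, almost surely there is no such drop for large $n$. Finally, $m_t$ increases by less than $1$ in time $1/T_n$.
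\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:functional}]
Treating $f^+$ and $f^-$ separately, we may assume $f\ge0$. Fix $\max(\alpha,\beta,0)<\gamma<b<\sqrt2$ and let
\[
\Phi(x):=e^{\gamma x}+\exp(e^{-\gamma x}),
\]
so that $f(x)/\Phi(x)\to0$ as $|x|\to\infty$. It suffices to prove that
\begin{equation}\label{eq:UI}
\limsup_{n\to\infty}\int\Phi\,d\mu_n<\infty\qquad\text{a.s.}
\end{equation}
Indeed, for every $k$ the function $f\one_{[-k,k]}$ is bounded and $\mu$-almost everywhere continuous, so its integrals converge by weak convergence. By \eqref{eq:UI} and $\int\Phi\,d\mu<\infty$, the contribution of $\{|x|>k\}$ vanishes as $n\to\infty$ and then $k\to\infty$. Thus $\int f\,d\mu_n\to\int f\,d\mu$, and \eqref{eq:cesaro} applies.

Let $J_n:=[-\lambda_n-2,L_n]$, which is contained in $[-L_n,L_n]$ for large $n$. For every $z\ge-\lambda_n-2$,
\[
\Phi(z)\le\Phi(0)+\int_{J_n}\Phi'(x)\bigl(\one\{0\le x\}-\one\{z\le x\}\bigr)\,dx+e^{\gamma z}\one\{z>L_n\},
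\]
with equality on $J_n$. Almost surely, for large $n$, Lemma~\ref{lem:low} allows us to integrate this against $\mu_n(dz)$, and Proposition~\ref{prop:cond} gives $G^2\le G_n\le G^{1/2}$ on $J_n$. Hence
\begin{equation}\label{eq:three}
\begin{split}
\int\Phi\,d\mu_n\le{}&\Phi(0)+\int_{-\infty}^0|\Phi'|\,G^{1/2}\,dx+\int_0^\infty|\Phi'|\,(1-G^2)\,dx\\
&+\int_{J_n}|\Phi'|\,|D_n|\,dx+\int_{(L_n,\infty)}e^{\gamma z}\,\mu_n(dz).
\end{split}
\end{equation}
The first three terms on the right do not depend on $n$. They are finite because $\gamma<\sqrt2$ and $0<Z_\infty<\infty$.

Since $\gamma<b$, we have $\sup_{J_n}|\Phi'|=T_n^{o(1)}$. By \eqref{eq:fluct}, the fourth term has expectation at most $T_n^{-1/20+o(1)}$.

For the last term, Lemma~\ref{lem:barrier}(i) and (iii) give, for $t>1$ and $y>0$,
\begin{equation}\label{eq:crude}
p_t^{h_t}(y)\le\P(\hM_t>y)\le p_t^{h_t}(y)+e^{-\sqrt2y}\le(1+yh_t)\,e^{-\sqrt2y}.
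\end{equation}
The expectation of that term is therefore at most
\[
\sup_{t\in I_n}\sum_{j\ge0}e^{\gamma(L_n+j+1)}\,\P(\hM_t>L_n+j)=O\bigl(L_n^3\,e^{-(\sqrt2-\gamma)L_n}\bigr).
\]
Both expectations are summable in $n$, so the last two terms of \eqref{eq:three} tend to zero almost surely. This proves \eqref{eq:UI}.
\end{proof}

\section{Brownian estimates and toolbox}\label{sec:toolbox}

Let $B$ be a standard Brownian motion started at $0$. By the reflection principle, $q_r$ is the transition density of Brownian motion killed at $0$. Its total mass, mean and Green function are
\begin{equation}\label{eq:kernel}
\begin{gathered}
\int_0^\infty q_r(y,z)\,dz=\P(|B_r|<y)\le\frac y{\sqrt r},\qquad
\int_0^\infty z\,q_r(y,z)\,dz=y,\\
\int_0^\infty q_r(y,z)\,dr=2(y\wedge z).
\end{gathered}
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:barrier}]
The mean population at time $r$ is $e^r$. Given the genealogy, the depth along each ancestral line is a Brownian motion with drift $\sqrt2$. By Girsanov's theorem, this drift multiplies the weight of a path from $y$ to $z$ of duration $r$ by $e^{\sqrt2(z-y)-r}$. This proves (ii). Then (iii) follows from $p_r^\ell(y)\le\int_0^\ell\rho_r(y,z)\,dz$ and \eqref{eq:elem}.

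The same computation without killing gives $\E_y[W_r]=e^{-\sqrt2y}$, so $W$ is a nonnegative martingale by the branching property. If some particle has depth at most $\ell$ at time $r$, then $W_r\ge e^{-\sqrt2\ell}$. Doob's maximal inequality now gives (i).
\end{proof}

\section{Proof of intermediate results}\label{sec:proofs}

It remains to prove Proposition~\ref{prop:cond}. We first show that $e^{\sqrt2y}\,\P(\hM_t>y)$ is linear in $y$ up to a polylogarithmic error. There is no need to compute the slope, since \eqref{eq:LS} will determine it.

\begin{lemma}\label{lem:tail}
For every $t\ge3$ there is a number $c_t\in[0,C\log t]$ such that
\[
\bigl|e^{\sqrt2y}\,\P(\hM_t>y)-c_t\,y\bigr|\le C(\log t)^4,\qquad 0<y\le t^{1/4}.
\]
\end{lemma}

\begin{proof}
Let $\ell:=h_t\ge1$ and $\tau:=t/2$, and drop the superscript $\ell$. By \eqref{eq:crude}, we may replace $\P(\hM_t>y)$ by $p_t(y)$. For $r\le\tau$, Lemma~\ref{lem:barrier} gives
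\begin{equation}\label{eq:two}
e^{\sqrt2z}p_{t-r}(z)\le3\ell z,\qquad p_{t-r}(z)\le g(z).
\end{equation}

Under $\P_y$, call a particle \emph{successful} if one of its descendants at time $t$ is a survivor of depth less than $\ell$. Let $N$ be the number of successful particles at time $\tau$. A binary tree with $N\ge1$ leaves has $N-1$ forks, so $N-\one\{N\ge1\}$ is the number of splits up to time $\tau$ with two successful children. Taking expectations and multiplying by $e^{\sqrt2y}$, we obtain
\[
H(y)-e^{\sqrt2y}p_t(y)=\int_0^\tau\!\!\int_0^\infty q_r(y,z)\,e^{\sqrt2z}p_{t-r}(z)^2\,dz\,dr,
\]
where
\[
H(y):=\int_0^\infty q_\tau(y,z)\,\phi(z)\,dz,\qquad\phi(z):=e^{\sqrt2z}p_\tau(z).
\]
By \eqref{eq:two}, the Green function in \eqref{eq:kernel}, and \eqref{eq:elem}, the double integral is at most $6\ell\int_0^\infty z^2g(z)\,dz\le C\ell^4$.

We are left with showing that $H$ is almost linear. Extend $\phi$ to an odd function on $\R$, so that $|\phi(z)|\le3\ell|z|$. Then $H(y)=\E[\phi(y+B_\tau)]$ is smooth, with $H(0)=0$. By \eqref{eq:kernel}, $0\le H(y)\le3\ell y$ for $y\ge0$, so $c_t:=H'(0)$ lies in $[0,3\ell]$. Differentiating the Gaussian density twice gives, for $0\le y\le t^{1/4}$,
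\[
|H''(y)|=\tau^{-2}\,\bigl|\E[(B_\tau^2-\tau)\,\phi(y+B_\tau)]\bigr|\le C\ell\,t^{-1/2}.
\]
By Taylor's formula, $|H(y)-c_ty|\le C\ell$ in this range.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cond}]
Write $T=T_n$ and $R=R_n$. We first check that almost surely, for large $n$,
\begin{equation}\label{eq:good}
W_R\le R^{-1/4},\qquad\max_{u\in\N_R}Y_u(R)\le4R .
\end{equation}
Let $a:=\log R$. The law of $W_R$ under $\P$ is that of $e^{\sqrt2a}W_R$ under $\P_a$. By Lemma~\ref{lem:barrier}(ii) and \eqref{eq:kernel}, the contribution of the survivors to the latter has mean at most $a/\sqrt R$. Lemma~\ref{lem:barrier}(i) and Markov's inequality thus give
\[
\P(W_R>R^{-1/4})\le R^{-\sqrt2}+R^{-1/4}\log R .
\]
If the second bound in \eqref{eq:good} fails, then the reflected process $(-X_u)$ reaches depth $-R$. By Lemma~\ref{lem:barrier}(i) and translation, this has probability at most $e^{-\sqrt2R}$. Both probabilities are summable in $n$, which proves \eqref{eq:good}.

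Now let $t\in I_n$ and $|x|\le L_n$. All error terms below are uniform in $t$ and $x$. By the branching property,
\[
\P(\hM_t\le x\mid\F_R)=\prod_{u\in\N_R}(1-\theta_u),
\]
where $\theta_u$ is the value of $y\mapsto\P(\hM_{t-R}>y)$ at
\[
\xi_u:=Y_u(R)+x-(h_t-h_{t-R})=Y_u(R)+x+o(1).
\]
The first bound in \eqref{eq:good} forces $Y_u(R)\ge(\log R)/(4\sqrt2)$ for every $u$. Hence, for large $n$,
\[
\tfrac1{30}\log T\le\xi_u\le5R\le(t-R)^{1/4}.
\]
It follows from \eqref{eq:crude} that $\max_u\theta_u\to0$, and from Lemma~\ref{lem:tail} that
\[
\theta_u=e^{-\sqrt2\xi_u}\bigl(c_{t-R}\,Y_u(R)+O((\log T)^4)\bigr).
\]
We sum over $u$ and use $W_R(\log T)^4\to0$ to obtain, almost surely,
\begin{equation}\label{eq:slope}
-\log\P(\hM_t\le x\mid\F_R)=(1+o(1))\sum_u\theta_u=(1+o(1))\,e^{-\sqrt2x}\bigl(c_{t-R}Z_R+o(1)\bigr).
\end{equation}

Finally, we identify the deterministic slopes. Take any $n_k\to\infty$ and $t_k\in I_{n_k}$ such that $c_{t_k-R_{n_k}}$ has a limit $c\in[0,\infty]$. By \eqref{eq:slope} at $x=0$ and bounded convergence, $\P(\hM_{t_k}\le0)\to\E[e^{-cZ_\infty}]$. By \eqref{eq:LS}, this limit equals $\E[e^{-C_\star Z_\infty}]$. The Laplace transform of $Z_\infty$ is strictly decreasing, so $c=C_\star$. Thus $c_{t-R_n}\to C_\star$ uniformly in $t\in I_n$. Since $Z_{R_n}\to Z_\infty\in(0,\infty)$, the proposition follows from \eqref{eq:slope}.
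\end{proof}

\section{Discussion and related works}\label{sec:discussion}

\noindent\textbf{Relation to the earlier proofs.}
The closest work is \cite{Flath}. From it we take the reduction of covariances to early branching, the use of a stretched exponential sequence of times, and the idea of treating unbounded $f$ by truncating and integrating over thresholds. The split into a conditional mean and a fluctuation is from \cite{ABK}, and the product formula for the conditional law goes back to \cite{LS}. What is new here is that a straight barrier suffices for every estimate. Besides localisation and the van den Berg--Kesten--Reimer inequality, this removes the appeals in \cite{Flath} to the tail estimates of \cite{Chataignier} and to the almost sure results of \cite{Hu15,Hu16}.

The price is the factor $(\log t)^5$ in Theorem~\ref{thm:early}. Flath's early branching estimate \cite[Theorem~1.3]{Flath} has no such factor, and remains informative when $R$ or $t-s$ stays bounded as $t\to\infty$. We do not reprove that estimate, since the ergodic theorems do not need it.

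\medskip
\noindent\textbf{Straight barriers and the right tail.}
Killing at a line of critical slope is a standard device. It is used to estimate the additive martingale in \cite{AS} and \cite{BM}, and the latter also relies on the Green function of the killed walk. Lemma~\ref{lem:tail} is a rough form of the asymptotics in \cite[Lemma~4]{ABK} and \cite[Theorem~1.1]{Chataignier}. Counting successful ancestors at an intermediate time is an idea from the modified second moment method of \cite{BDZ,Chataignier}. The resulting identity is Duhamel's formula for the Fisher--KPP equation on a half-line, and comparison with the linear Dirichlet problem is the principle behind \cite{HNRR}.

\medskip
\noindent\textbf{The lower envelope of the maximum.}
Lemma~\ref{lem:low} is sharp:
\begin{equation}\label{eq:LIL}
\liminf_{t\to\infty}\frac{\hM_t}{\log\log t}=-\frac1{\sqrt2}\qquad\text{a.s.}
\end{equation}
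The lemma gives the lower bound. For the upper bound, take $b>\sqrt2$ in the definition of $\lambda_n$. Then $G_n(-\lambda_n)=T_n^{-o(1)}$ by Proposition~\ref{prop:cond}, whereas $|D_n(-\lambda_n)|\le T_n^{-1/30}$ for large $n$ by \eqref{eq:fluct} and Borel--Cantelli. So $\hM$ visits $(-\infty,-\lambda_n]$ during every sufficiently late block.

The proof of Theorem~\ref{thm:functional} in \cite{Flath} uses an eventual bound $\hM_t\ge-q\log\log\log t$, quoted from a law of the iterated logarithm for branching random walks \cite[Theorem~1.1]{Hu16}. By \eqref{eq:LIL}, this bound does not hold for BBM, so Lemma~\ref{lem:low} also repairs that step. The argument for \eqref{eq:LIL} works equally with averages over integer times, and so it appears to conflict with the statement in \cite{Hu16} itself. We have not tried to locate the source of the discrepancy in that paper.

\end{document}
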